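\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\widehat X}
\newcommand{\tmu}{\widetilde \mu}
\newcommand{\tsigma}{\widetilde \sigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Short proofs of lower error bounds for SDEs]{Orthogonal increments and short proofs\\ of lower error bounds for strong approximation\\ of SDEs with irregular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellinger showed that the solution of a scalar stochastic differential equation (SDE) with piecewise Lipschitz drift and non-additive noise cannot be approximated at the final time with an $L^2$-error rate above $3/4$ from finitely many values of the driving Brownian motion, provided that it reaches a jump. We give a short proof of this theorem, under slightly weaker assumptions and without coupling of noise. The error is split into orthogonal martingale increments, and a scaling argument bounds each increment from below. The only fact about occupation times that enters is that the time a Brownian motion spends above zero is not a function of its endpoint.

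We also give a short proof of the accompanying bound of order $1/2$ for global approximation by adaptive methods. It applies to every It\^o process with a nontrivial martingale part.
\end{abstract}

\maketitle

Let $W$ be a one-dimensional Brownian motion, let $\mu,\sigma\colon\R\to\R$ be measurable and let $x_0\in\R$. We ask how well the solution of the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad t\in[0,1],\\
X_0&=x_0
\end{aligned}
\end{equation}
can be recovered from $n$ values of $W$ when $\mu$ is discontinuous.

The usual setting for this question is that, for some $k\in\N$ and some points $-\infty=\xi_0<\xi_1<\dots<\xi_k<\xi_{k+1}=\infty$,
\begin{itemize}
\item[(A1)] $\mu$ is Lipschitz on each interval $(\xi_{i-1},\xi_i)$,
\item[(A2)] $\sigma$ is Lipschitz on $\R$ and does not vanish at $\xi_1,\dots,\xi_k$,
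\item[(A3)] $\sigma$ has a Lipschitz derivative on each interval $(\xi_{i-1},\xi_i)$.
\end{itemize}
Leobacher and Sz\"olgyenyi~\cite{LS16} treated such equations by transforming them into equations with Lipschitz coefficients. M\"uller-Gronbach and Yaroslavtseva~\cite{MGY22} approximated $X_1$ with rate $3/4$ when $\mu$ also has a piecewise Lipschitz derivative. Matching lower bounds for $\sigma=1$ were obtained in~\cite{MGY23,ELL24} by coupling of noise. Ellinger~\cite{ELL25} then developed a local form of that technique and used it to prove the following result for general $\sigma$.

\begin{theorem}[{\cite[Theorem 1]{ELL25}}]\label{thm:main}
Let (A1)--(A3) hold and let $X$ be the strong solution of~\eqref{sde}. Suppose that for some $i\in\{1,\dots,k\}$
\begin{itemize}
\item[($\alpha1$)] the one-sided limits of $\frac{\mu}{\sigma}-\frac{\sigma'}{2}$ at $\xi_i$ differ,
\item[($\alpha2$)] the local density of $X$ satisfies $p_{X_{t^\ast}}(\xi_i)>0$ for some $t^\ast\in(0,1]$.
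\end{itemize}
Then there is $c>0$ such that for all $n\in\N$, all $t_1,\dots,t_n\in[0,1]$ and all measurable $g\colon\R^n\to\R$,
\begin{equation}\label{claim}
\big(\EE\big[|X_1-g(W_{t_1},\dots,W_{t_n})|^2\big]\big)^{1/2}\ge \frac{c}{n^{3/4}}.
\end{equation}
\end{theorem}

As in~\cite{ELL25}, the local density in ($\alpha2$) is the version of the density of $X_t$ near $\xi_i$ that is continuous in time and space jointly, see~\cite[Corollary 2]{ELL25Density}. The appendix shows that a weaker condition, which mentions no density, can be used instead.

Our purpose is to give a short proof of Theorem~\ref{thm:main}. The proof also covers the localized version \cite[Theorem 4]{ELL25}, and it does not use the Lipschitz continuity of $\sigma'$.

The remaining theorems of~\cite{ELL25} concern approximation of the whole path. They extend a bound of Hefter, Herzwurm and M\"uller-Gronbach~\cite{HHMG19} to equations whose diffusion coefficient is locally Lipschitz and whose drift is locally Lipschitz or, in the autonomous case, locally bounded. It turns out that no regularity is needed.

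\begin{theorem}\label{thm:global}
Let $T\in(0,\infty)$ and let
\[
X_t=X_0+\int_0^t m_s\,ds+\int_0^t v_s\,dW_s,\qquad t\in[0,T],
\]
where $X_0$ is $\Fc_0$-measurable and $m,v$ are progressively measurable processes with $\int_0^T(|m_s|+v_s^2)\,ds<\infty$ almost surely. Suppose that $\PP(\int_0^Tv_s^2\,ds>0)>0$. Then there is $c>0$ such that for all $n\in\N$ and every adaptive method $\hX$ that evaluates $W$ at most $n$ times on average,
\[
\EE\big[\|X-\hX\|_{L^1([0,T])}\big]\ge\frac{c}{n^{1/2}}.
\]
\end{theorem}

This contains Theorems 2, 3, 5 and 6 of~\cite{ELL25}. Their hypotheses imply that, with positive probability, $X_{t_0}$ lies in an open interval on which the diffusion coefficient has no zero during a time interval $[t_0,T_0]$. Continuity of the paths then gives $\PP(\int_0^Tv_s^2\,ds>0)>0$.

Section~\ref{sect:idea} explains the technique and its relation to earlier work, and Section~\ref{sect:notation} fixes notation. Section~\ref{sect:final} contains the complete proof of Theorem~\ref{thm:main}. Section~\ref{sect:global}, which is independent of it, defines adaptive methods and proves Theorem~\ref{thm:global}.

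\section{Introduction of the orthogonal increments technique}\label{sect:idea}

Like Ellinger, we work under the following condition on the coefficients.
\begin{itemize}[leftmargin=6.5em]
\item[(transform)] There is a bi-Lipschitz bijection $G\colon\R\to\R$ with absolutely continuous derivative such that, for some version $G''$ of the derivative of $G'$, the functions $\tmu=(G'\mu+\frac12G''\sigma^2)\circ G^{-1}$ and $\tsigma=(G'\sigma)\circ G^{-1}$ are Lipschitz.
\end{itemize}

The proof in~\cite{ELL25} compares $X$ with solutions driven by resampled Brownian bridges. A recursion relates a global coupling to local ones. Each local coupling is then compared with an auxiliary equation, moment bounds control the exit times and remainders, and a quantitative occupation time estimate is adapted from~\cite{MGY23}.

We look instead at the martingale $M_t=\EE[X_1-\hX\mid\Fc_t]$, where $\hX$ is the approximation. Its increments are orthogonal, so their second moments add up to a lower bound for the mean squared error. If $\hX$ uses no time in $(s,s+h)$, then
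\[
M_{s+h}-M_s=u(X_{s+h})-\big(\text{a function of the past up to $s$ and of }W_{s+h}-W_s\big),
\]
where $u(x)$ is the mean of the solution started at $x$ and run for the remaining time. In dimension one $u$ is bi-Lipschitz (Lemma~\ref{lem:mean}). Hence the increment is at least a constant times the error of predicting $X_{s+h}$ from the past and one Brownian increment. That error is at least of order $h$ when $X_s$ is within a small multiple of $\sqrt h$ of the jump (Lemma~\ref{lem:step}), an event of probability at least of order $\sqrt h$. With $n$ such intervals of length $h\asymp1/n$, the mean squared error is at least of order $n\cdot h^2\cdot\sqrt h\asymp n^{-3/2}$.

Several ideas are taken from earlier work. Bounding the final error by a sum of one-step errors is the central idea of~\cite{ELL25}, where the Lamperti transform is also used. The reduction to a Brownian occupation time goes back to~\cite{MGY23}, and the order $3/4$ for that functional itself to Ngo and Ogawa~\cite{NO11}. Counting the cells of a uniform grid that contain no evaluation site is a standard device, see~\cite{HHMG19,ELL25}. Lower bounds through conditional variances date from Clark and Cameron~\cite{CC80}. What we add is the use of $M$ and $u$ in place of the couplings and their recursion, and a pathwise limit in place of the quantitative one-step estimates.

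\section{Notation}\label{sect:notation}

The filtration $(\Fc_t)$ satisfies the usual conditions, and $W$ is a Brownian motion with respect to it. We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$. We use It\^o's formula in the following form \cite[Problem 3.7.3]{KS91}: it holds for every continuous semimartingale and every function $f$ with absolutely continuous derivative, with $f''$ any Borel version of the derivative of $f'$.

Assume (transform). Then $(G^{-1})'=1/(G'\circ G^{-1})$ is absolutely continuous, with derivative $-(G''/(G')^3)\circ G^{-1}$. It\^o's formula for $G$ and $G^{-1}$ shows that $X$ solves~\eqref{sde} if and only if $Y=G(X)$ solves $dY_t=\tmu(Y_t)\,dt+\tsigma(Y_t)\,dW_t$ with $Y_0=G(x_0)$. The standard theory for Lipschitz coefficients therefore applies. For each initial value $x$ there is a unique strong solution $X^x$. It is square integrable, and the law of $(X^x,W)$ does not depend on the choice of the Brownian motion. Finally, $X=X^{x_0}$ has the Markov property:
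\begin{equation}\label{markov}
\text{given $\Fc_s$, the pair $(X_{s+t},\,W_{s+t}-W_s)$ has the law of $(X^x_t,W_t)$ with $x=X_s$.}
\end{equation}

\section{Final time approximation}\label{sect:final}

We prove the two lemmas announced in Section~\ref{sect:idea} and then combine them.

\subsection{Dependence of the mean on the initial value}

The first lemma rests on the familiar linearization that proves the comparison theorem.

\begin{lemma}\label{lem:mean}
Assume (transform) and put $u_t(x)=\EE[X^x_t]$. There is $\lambda>0$ such that
\[
\lambda\le\frac{u_t(x)-u_t(y)}{x-y}\le\frac1\lambda\qquad\text{for all $t\in[0,1]$ and $x\ne y$.}
\]
In particular, each $u_t$ is a bijection of $\R$.
\end{lemma}

\begin{proof}
The process $D=G(X^x)-G(X^y)$ satisfies $dD_t=\alpha_tD_t\,dt+\gamma_tD_t\,dW_t$. Here $\alpha_t$ and $\gamma_t$ are difference quotients of $\tmu$ and $\tsigma$, set to zero when $D_t=0$, so they are bounded by a common Lipschitz constant $L$. Hence
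\[
\frac{D_t}{D_0}=\exp\Big(\int_0^t\alpha_s\,ds\Big)\exp\Big(\int_0^t\gamma_s\,dW_s-\frac12\int_0^t\gamma_s^2\,ds\Big).
\]
The last factor has mean one, so $D_t/D_0$ is positive with mean in $[e^{-L},e^L]$. By the mean value theorem, $(X^x_t-X^y_t)/(x-y)$ equals $D_t/D_0$ times a factor in $[1/K,K]$, where $K=\sup|G'|/\inf|G'|$. Take $\lambda=e^{-L}/K$.
\end{proof}

\subsection{The error in a single step}

At the jump we need only the following.
\begin{itemize}[leftmargin=6.5em]
\item[(jump)] There is $\xi\in\R$ with $\sigma(\xi)\neq0$ such that, in a neighborhood of $\xi$, the function $\sigma$ is Lipschitz and is differentiable except possibly at $\xi$. The function $\beta=\frac\mu\sigma-\frac{\sigma'}2$ has finite one-sided limits $\beta(\xi-)\ne\beta(\xi+)$.
\end{itemize}

\begin{lemma}\label{lem:step}
Assume (transform) and (jump). There is $\eps\in(0,1]$ such that
\[
\|X^x_h-f(W_h)\|_2\ge\eps h
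\]
whenever $0<h\le\eps$, $|x-\xi|\le\eps\sqrt h$ and $f\colon\R\to\R$ is measurable.
\end{lemma}

\begin{proof}
Replacing $(\sigma,W)$ by $(-\sigma,-W)$ if necessary, we may assume $\sigma(\xi)>0$. Put $\beta(\xi)=0$. Choose a compact interval $I$ centered at $\xi$, inside the neighborhood from (jump), on which $\sigma$ is positive and $\beta$ is bounded. Let $H(x)=\int_\xi^xdz/\sigma(z)$ for $x\in I$, and extend $H$ to $\R$ with constant slope on either side. Then $H$ is increasing and bi-Lipschitz, $H(\xi)=0$, and $H'$ is Lipschitz. For $x$ in the interior of $I$, It\^o's formula gives
\begin{equation}\label{lamperti}
H(X^x_t)=H(x)+W_t+\int_0^t\beta(X^x_r)\,dr
\end{equation}
until $X^x$ reaches the boundary of $I$.

Suppose that the lemma is false. Then for every $j\in\N$ there are $h_j\in(0,1/j]$, a point $x_j$ with $|x_j-\xi|\le\sqrt{h_j}/j$, and a measurable $f_j$ such that $\|X^{x_j}_{h_j}-f_j(W_{h_j})\|_2<h_j/j$. This norm does not depend on the choice of the driving Brownian motion. So fix one Brownian motion $B$, drive the $j$-th equation by $t\mapsto\sqrt{h_j}\,B_{t/h_j}$, and let $U^j_s$ be its solution at time $h_js$, for $s\in[0,1]$. Then
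\begin{equation}\label{toogood}
\big\|U^j_1-f_j(\sqrt{h_j}\,B_1)\big\|_2<h_j/j.
\end{equation}
For large $j$, and until $U^j$ reaches the boundary of $I$, equation~\eqref{lamperti} reads
\begin{equation}\label{scaled}
H(U^j_s)=H(x_j)+\sqrt{h_j}\,B_s+h_j\int_0^s\beta(U^j_r)\,dr.
\end{equation}

We now argue path by path, outside a null set. Up to that hitting time, the right side of~\eqref{scaled} is at most $|H(x_j)|+\sqrt{h_j}\max_{[0,1]}|B|+h_j\sup_I|\beta|$ in absolute value, and this tends to zero. Since $H$ is nonzero at the endpoints of $I$, for all large $j$ the boundary is not reached and~\eqref{scaled} holds on all of $[0,1]$. As $H(x_j)=o(\sqrt{h_j})$, it follows that $H(U^j_s)/\sqrt{h_j}\to B_s$. Thus $U^j_s$ tends to $\xi$ from the right if $B_s>0$ and from the left if $B_s<0$. We have $B_s\ne0$ for almost every $s$, so~\eqref{scaled} and bounded convergence give, almost surely,
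\begin{equation}\label{limit}
\frac{H(U^j_1)-H(x_j)-\sqrt{h_j}\,B_1}{h_j}\longrightarrow\beta(\xi-)+\big(\beta(\xi+)-\beta(\xi-)\big)A,
\end{equation}
where $A=\int_0^11_{\{B_s>0\}}\,ds$.

Replace $U^j_1$ by $f_j(\sqrt{h_j}\,B_1)$ on the left of~\eqref{limit}. The result is a function of $B_1$. By~\eqref{toogood} and the Lipschitz continuity of $H$, the change tends to zero in $L^2$. Since $\beta(\xi+)\ne\beta(\xi-)$, we conclude that $A$ is a limit in probability of functions of $B_1$. Hence $A$ is itself almost surely a function of $B_1$.

This is impossible. The variable $V=2B_{1/2}-B_1$ is centered and independent of $B_1$, so we would have $\EE[AV]=0$. But $\EE[VB_s]=\min(s,1-s)$, so $\EE[V\mid B_s]=\min(s,1-s)B_s/s$, and therefore
\[
\EE[AV]=\int_0^1\frac{\min(s,1-s)}{s}\,\EE\big[B_s1_{\{B_s>0\}}\big]\,ds>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We establish a more general statement.

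\begin{theorem}\label{thm:general}
Assume (transform) and (jump), and let $X$ be the strong solution of~\eqref{sde}. Suppose that
\begin{itemize}[leftmargin=6.5em]
\item[(reach)] there are $0\le a<b\le1$ and $\kappa>0$ with $\PP(|X_s-\xi|\le r)\ge\kappa r$ for all $s\in[a,b]$ and $r\in(0,1]$.
\end{itemize}
Then there is $c>0$ such that~\eqref{claim} holds for all $n$, all $t_1,\dots,t_n\in[0,1]$ and all measurable $g$.
\end{theorem}

\begin{proof}
Take $\lambda$ and $\eps$ from Lemmas~\ref{lem:mean} and~\ref{lem:step}, and shorten $[a,b]$ so that $b-a\le\eps$. Let $\hX=g(W_{t_1},\dots,W_{t_n})$. We may assume that $\hX$ is square integrable, since otherwise the error is infinite. Put $M_t=\EE[X_1-\hX\mid\Fc_t]$.

Divide $[a,b]$ into $2n$ intervals of length $h=(b-a)/(2n)$. At least $n$ of them contain no $t_j$ in their interior. Let $[s,s+h]$ be one of these, and put $\Delta=W_{s+h}-W_s$. For each $j$, either $t_j\le s$, or $t_j\ge s+h$ and
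\[
W_{t_j}=W_s+\Delta+(W_{t_j}-W_{s+h}).
\]
The increments after time $s+h$ are independent of $\Fc_{s+h}$. Hence $\EE[\hX\mid\Fc_{s+h}]$ is a function of $\Delta$ and of finitely many $\Fc_s$-measurable variables, and so is $\eta=\EE[\hX\mid\Fc_{s+h}]+M_s$. By~\eqref{markov} we have $\EE[X_1\mid\Fc_{s+h}]=u(X_{s+h})$ with $u=u_{1-s-h}$. Lemma~\ref{lem:mean} gives
\[
|M_{s+h}-M_s|=|u(X_{s+h})-\eta|\ge\lambda\,|X_{s+h}-u^{-1}(\eta)|.
\]
Conditionally on $\Fc_s$, the variable $u^{-1}(\eta)$ is a function of $\Delta$ alone. So~\eqref{markov}, Lemma~\ref{lem:step} and (reach) yield
\[
\EE\big[|M_{s+h}-M_s|^2\big]\ge\lambda^2\eps^2h^2\,\PP\big(|X_s-\xi|\le\eps\sqrt h\big)\ge\kappa\lambda^2\eps^3h^{5/2}.
\]
Increments of $M$ over non-overlapping intervals are orthogonal. Summing over $n$ such intervals, we obtain
\[
\EE\big[|X_1-\hX|^2\big]\ge n\,\kappa\lambda^2\eps^3h^{5/2}=\kappa\lambda^2\eps^3\Big(\frac{b-a}2\Big)^{5/2}n^{-3/2}.\qedhere
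\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the hypotheses of Theorem~\ref{thm:general} with $\xi=\xi_i$. Condition (jump) is immediate from (A1)--(A3) and ($\alpha1$). By ($\alpha2$) and continuity, the local density has a positive lower bound on a rectangle $[a,t^\ast]\times[\xi-r_0,\xi+r_0]$ with $0<a<t^\ast$ and $r_0>0$. This gives (reach).

Condition (transform) is known, see~\cite{LS16,MGY22}. For completeness we derive it by the classical scale function construction. Take disjoint compact intervals centered at $\xi_1,\dots,\xi_k$ on which $\sigma$ has no zero, and let $J$ be their union. Let $\mu_1$ be the continuous function that equals $\mu$ outside $J$ and is affine on each of these intervals. By (A1), $\mu_1$ is Lipschitz. The function $\varphi$ given by $2(\mu-\mu_1)/\sigma^2$ on $J$ and by $0$ elsewhere is bounded and has compact support. Put
\[
G(x)=\int_0^x\exp\Big(-\int_0^y\varphi(z)\,dz\Big)dy,\qquad G''=-\varphi\,G'.
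\]
Then $G'$ is Lipschitz, lies between two positive constants, and is constant near $+\infty$ and near $-\infty$. So $G$ is bi-Lipschitz, and both $G'\mu+\frac12G''\sigma^2=G'\mu_1$ and $G'\sigma$ are Lipschitz.
\end{proof}

Theorem~\ref{thm:general} also contains \cite[Theorem 4]{ELL25}. There (transform) is assumed, the local regularity hypotheses imply (jump), and positivity of the local density implies (reach) as above.

\section{Global approximation}\label{sect:global}

As in~\cite{ELL25}, we freeze the diffusion coefficient and reflect a Brownian bridge. We reflect on one short interval at a time, which removes the need to condition on the data of an adaptive method. We also truncate the loss, which removes the need to localize.

\subsection{Adaptive methods}

We use the class of methods from~\cite{HHMG19,ELL25}. A method observes $X_0$ and then evaluates $W$ at one site of $[0,T]$ after another. Each site, each decision whether to stop, and the output $\hX\in L^1([0,T])$ are measurable functions of the values observed so far. The method must stop almost surely, and its cost is the expected number of evaluations.

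To evaluate $\hX$ at a time $t$ in a jointly measurable way, we represent $f\in L^1([0,T])$ by $t\mapsto\limsup_{j\to\infty}j\int_{\max(t-1/j,0)}^tf(s)\,ds$, with infinite values replaced by zero.

\subsection{Proof of Theorem~\ref{thm:global}}

Let $\hX$ have cost at most $n$. The function $\rho(x)=\min(|x|,1)$ is even and subadditive. For $0<h<T/2$ and $t\in[0,T-2h]$, write $h^{-1/2}(X_{t+h}-\hX_{t+h})=R_{t,h}+Q_{t,h}$ with
\begin{align*}
R_{t,h}&=h^{-1/2}\big(X_{t+h}-X_t-v_t(W_{t+h}-W_t)\big),\\
Q_{t,h}&=h^{-1/2}\big(X_t+v_t(W_{t+h}-W_t)-\hX_{t+h}\big).
\end{align*}
Then
\begin{equation}\label{split}
h^{-1/2}\,\EE\big[\|X-\hX\|_{L^1([0,T])}\big]\ge\int_0^{T-2h}\EE[\rho(Q_{t,h})]\,dt-r(h),
\end{equation}
where $r(h)=\int_0^{T-2h}\EE[\rho(R_{t,h})]\,dt$.

We first show that $r(h)\to0$ as $h\to0$. By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $t$ we have almost surely
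\[
h^{-1/2}\int_t^{t+h}|m_s|\,ds\to0\qquad\text{and}\qquad h^{-1}\int_t^{t+h}(v_s-v_t)^2\,ds\to0.
\]
The second expression is the quadratic variation of the stochastic integral in $R_{t,h}$. Hence $R_{t,h}\to0$ in probability for almost every $t$, and $r(h)\to0$ by bounded convergence.

Now fix $t$ and $h$. Let $\ell$ be the affine function that agrees with $W$ at $t$ and $t+2h$. Let $W'$ equal $2\ell-W$ on $[t,t+2h]$ and $W$ elsewhere. By the symmetry of the Brownian bridge, $(X_0,X_t,v_t,W')$ has the same law as $(X_0,X_t,v_t,W)$. Define $Q'_{t,h}$ like $Q_{t,h}$, keeping $X_0$, $X_t$ and $v_t$, but using $W'$ in place of $W$ both in the increment and as input of the method. Then $Q'_{t,h}$ has the same law as $Q_{t,h}$.

Let $E_t$ be the event that the method, run on $W$, uses no site in $(t,t+2h)$. On $E_t$, induction over the evaluations shows that the method chooses the same sites and sees the same values when run on $W'$. It therefore returns the same output, so on $E_t$
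\[
Q_{t,h}-Q'_{t,h}=v_t\,h^{-1/2}(2W_{t+h}-W_t-W_{t+2h}).
\]
The right side has the law of $v_tZ$, where $Z$ is a centered normal variable with variance $2$ that is independent of $v$. Since $\rho\le1$,
\[
2\,\EE[\rho(Q_{t,h})]\ge\EE\big[1_{E_t}\,\rho(Q_{t,h}-Q'_{t,h})\big]\ge\EE[\rho(v_tZ)]-\PP(E_t^{\mathsf c}).
\]
A given site lies in $(t,t+2h)$ only for $t$ in an interval of length $2h$. Hence $\int_0^{T-2h}\PP(E_t^{\mathsf c})\,dt\le2hn$, and~\eqref{split} becomes
\[
h^{-1/2}\,\EE\big[\|X-\hX\|_{L^1([0,T])}\big]\ge\Big(\frac12\int_0^{T-2h}\EE[\rho(v_tZ)]\,dt-r(h)\Big)-hn.
\]
The bracket depends neither on $n$ nor on the method. As $h\to0$ it tends to $\frac12\int_0^T\EE[\rho(v_tZ)]\,dt$, which is positive by the assumption on $v$. Choose $\theta\in(0,T/2)$ so small that the bracket is at least $2\theta$ for all $h\le\theta$. The choice $h=\theta/n$ proves the theorem with $c=\theta^{3/2}$.\qed

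\section*{Appendix}

The following lemma is not needed above. It shows that ($\alpha2$) can be replaced by the requirement that the solution comes near the jump. We use a classical fact, see \cite[Section 4.11]{IM65} and \cite[Section II.1]{BS02}. A regular one-dimensional diffusion has a transition density $q(t,x,y)$ with respect to its speed measure, and $q$ is strictly positive and jointly continuous for $t>0$.

\begin{lemma}
Assume (transform). Let $I$ be a bounded open interval containing $\xi$ on which $\mu$ is bounded and $\sigma$ is Lipschitz and bounded away from zero. If $\PP(X_{t^\ast}\in I)>0$ for some $t^\ast\in[0,1]$, then (reach) holds.
\end{lemma}

\begin{proof}
By continuity of the paths we may assume $t^\ast<1$. Choose a compact interval $C\subset I$ with $\xi$ in its interior and $\PP(X_{t^\ast}\in C)>0$. The solution killed on leaving $I$ is a regular diffusion, and its speed measure has a Lebesgue density that is bounded away from zero. Its transition density $q$ has a positive minimum on $[\frac{1-t^\ast}2,1]\times C\times C$. By the Markov property at time $t^\ast$, for $s\in[\frac{1+t^\ast}2,1]$ the law of $X_s$ therefore dominates a fixed positive multiple of Lebesgue measure on $C$.
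\end{proof}

\begin{thebibliography}{99}

\bibitem{BS02}
{\sc Borodin, A.~N., and Salminen, P.}
{\em Handbook of Brownian Motion -- Facts and Formulae}, second ed.
Birkh\"auser, Basel, 2002.

\bibitem{CC80}
{\sc Clark, J. M.~C., and Cameron, R.~J.}
The maximum rate of convergence of discrete approximations for stochastic differential equations.
In {\em Stochastic Differential Systems}, Lecture Notes in Control and Information Sciences 25. Springer, Berlin, 1980, pp.~162--171.

\bibitem{ELL24}
{\sc Ellinger, S.}
Sharp lower error bounds for strong approximation of SDEs with piecewise Lipschitz continuous drift coefficient.
{\em J. Complexity 81} (2024), Paper No. 101822.

\bibitem{ELL25}
{\sc Ellinger, S.}
The local coupling of noise technique and its application to lower error bounds for strong approximation of SDEs with irregular coefficients.
arXiv:2505.00656 (2025).

\bibitem{ELL25Density}
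{\sc Ellinger, S.}
Regularity properties of densities of SDEs using the Fourier analytic approach.
arXiv:2504.21516 (2025).

\bibitem{HHMG19}
{\sc Hefter, M., Herzwurm, A., and M\"uller-Gronbach, T.}
Lower error bounds for strong approximation of scalar SDEs with non-Lipschitzian coefficients.
{\em Ann. Appl. Probab. 29} (2019), 178--216.

\bibitem{IM65}
{\sc It\^o, K., and McKean, H.~P.}
{\em Diffusion Processes and their Sample Paths}.
Springer, Berlin, 1965.

\bibitem{KS91}
{\sc Karatzas, I., and Shreve, S.~E.}
{\em Brownian Motion and Stochastic Calculus}, second ed.
Springer, New York, 1991.

\bibitem{LS16}
{\sc Leobacher, G., and Sz\"olgyenyi, M.}
A numerical method for SDEs with discontinuous drift.
{\em BIT 56} (2016), 151--162.

\bibitem{MGY22}
{\sc M\"uller-Gronbach, T., and Yaroslavtseva, L.}
A strong order 3/4 method for SDEs with discontinuous drift coefficient.
{\em IMA J. Numer. Anal. 42} (2022), 229--259.

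\bibitem{MGY23}
{\sc M\"uller-Gronbach, T., and Yaroslavtseva, L.}
Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise.
{\em Ann. Appl. Probab. 33} (2023), 1102--1135.

\bibitem{NO11}
{\sc Ngo, H.-L., and Ogawa, S.}
On the discrete approximation of occupation time of diffusion processes.
{\em Electron. J. Stat. 5} (2011), 1374--1393.

\end{thebibliography}

\end{document}
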